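\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{hyp}{Hypothesis}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Zm}{\mathbb{Z}}
\newcommand{\Tm}{\mathbb{T}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mZ}{\mathcal{Z}}

\begin{document}

\title[Bumpy metric theorem without neat times]{The bumpy metric theorem in the sense of Ma\~n\'e without neat times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for a generic potential, all periodic orbits of zero energy are non-degenerate, for a large class of non-convex Hamiltonians and with no assumption on the projections of the orbits. Two examples show that non-degeneracy of the Hamiltonian on a dense open set is not enough.
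\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a smooth Hamiltonian on the cotangent bundle of a manifold $M$ of dimension $n=d+1\geq 2$. Following Ma\~n\'e \cite{M}, a property is called generic if it holds for $H+u$ whenever the potential $u$ lies outside a meagre subset of $C^\infty(M)$. The bumpy metric theorem in the sense of Ma\~n\'e states that, generically, all periodic orbits of a prescribed energy are non-degenerate. For non-convex Hamiltonians, Aslani and Bernard \cite{AB2} proved it for the orbits which have a \emph{neat time}, that is, whose projection to $M$ passes through some point only once, and with non-zero speed. In this paper we remove this restriction, and we weaken their assumptions on $H$.

The question goes back to Robinson \cite{R} for general Hamiltonian perturbations, and to Abraham and Anosov \cite{A68,A82} for Riemannian metrics. For potentials added to a convex Hamiltonian, the orbits with a neat time were treated by Oliveira \cite{O08} and by Rifford and Ruggiero \cite{RR}, with a correction in \cite{AB}. Bernard \cite{B24} completed the convex case. He showed that an orbit without neat time goes back and forth along one arc, and that generically such an orbit has a reversible structure. Aslani and Zhang \cite{AZ} dealt with strictly normal orbits of sub-Riemannian and reversible sub-Finsler metrics of corank one. Intersections of projected orbits have recently been studied by Rademacher \cite{Ra} for reversible systems, and by Dahinden and de Pooter \cite{DP} under general Hamiltonian perturbations. Without convexity, the description of \cite{B24} is not available. A fiber of the energy level may have many points with parallel velocities, so nothing prevents an orbit from running over the same arc many times, in both directions.

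We recall from \cite{AB2} that $H$ is \emph{fiberwise isoenergetically non-degenerate} at $x\in T^*M$ if the matrix
\begin{equation}\label{eq-bord}
\begin{bmatrix}\partial^2_{pp}H(x)&\partial_pH(x)\\ \partial_pH(x)^T&0\end{bmatrix}
\end{equation}
is invertible. We write $\Sigma_H$ for the set of points where it is not.

For a periodic orbit $\theta$ of $H+u$, let $L(\theta,H+u)\in Sp(2d)$ be the differential of the first return map restricted to the energy level. It is defined up to conjugacy. The orbit is \emph{non-degenerate} if $1$ is not an eigenvalue of this matrix, and its iterates are non-degenerate if no eigenvalue is a root of unity. Throughout the paper, $\Upsilon\subset Sp(2d)$ is an arbitrary conjugacy invariant $F_\sigma$ with empty interior.

By a \emph{Jacobi field} along an orbit $\theta=(Q,P)$ of $H+u$ we mean a solution of the linearized equation which lies in the kernel of $d(H+u)$. The following notion will replace both neatness and the invertibility of \eqref{eq-bord}.

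\begin{definition}
Let $J$ be an open interval on which $Q'\neq0$. A Jacobi field is \emph{hidden} on $J$ if its projection to $TM$ is a multiple of $Q'(t)$ at each $t\in J$. The orbit is \emph{controllable on $J$} if the only Jacobi fields which are hidden on some subinterval of $J$ are the constant multiples of $\theta'$. It is \emph{controllable} if it is controllable on some interval.
\end{definition}

Our first result requires nothing of $H$.

\begin{theorem}\label{thm-c}
Let $H:T^*M\to\Rm$ be smooth. For a generic potential $u$, the zero energy level of $H+u$ is regular, and none of its periodic orbits is contained in a fiber. Moreover, each controllable periodic orbit $\theta$ of zero energy is non-degenerate, as are its iterates, and satisfies
$$L(\theta,H+u)\notin\Upsilon.$$
\end{theorem}

It is proved in Section \ref{sec-pt}, using the perturbation result of Section \ref{sec-pert}. Generically, controllability can be read off a set which depends only on $H$.

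\begin{theorem}\label{thm-o}
Let $H:T^*M\to\Rm$ be smooth. There is an open set $\Omega_H\supset T^*M-\Sigma_H$ such that, for a generic potential $u$, an orbit of $H+u$ is controllable if and only if it meets $\Omega_H$.
\end{theorem}

The set $\Omega_H$ is defined in Section \ref{sec-o} by an explicit rank condition on the derivatives of $H$. Together, these two theorems give \cite[Theorem 2]{AB2} without its neat time assumption. To reach all periodic orbits, we assume one of the following.

\begin{hyp}\label{h-1}
The set of points $x\notin\Omega_H$ at which $\partial_pH(x)\neq0$ is covered by countably many submanifolds $N$ such that no tangent space $T_xN$ contains both the vertical space and the Hamiltonian vector $X_H(x)$.
\end{hyp}

This holds if $\Sigma_H$ is covered by countably many submanifolds of positive codimension transverse to the vertical, which is the hypothesis of \cite{AB2}. In particular it holds for convex Hamiltonians and for non-degenerate quadratic ones.

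We call $H$ \emph{fiberwise analytic} if, in coordinates, $H$ and all its derivatives with respect to $q$ are real analytic functions of $p$. The \emph{bracket condition} holds at $q\in M$ if the vector fields $\partial_pH(\cdot,\alpha(\cdot))$, where $\alpha$ ranges over the one-forms on $M$, span $T_qM$ together with their iterated Lie brackets.

\begin{hyp}\label{h-2}
The Hamiltonian $H$ is fiberwise analytic, and the bracket condition holds at each $q$ such that $H(q,\cdot)$ is not constant.
\end{hyp}

Here $\Sigma_H$ may be the whole of $T^*M$.

\begin{theorem}\label{thm-main}
Let $H:T^*M\to\Rm$ be a smooth Hamiltonian which satisfies Hypothesis \ref{h-1} or Hypothesis \ref{h-2}. For a generic potential $u$, the zero energy level of $H+u$ is regular, and \emph{every} periodic orbit $\theta$ of zero energy is non-degenerate, as are its iterates, and satisfies
$$L(\theta,H+u)\notin\Upsilon.$$
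\end{theorem}

This is proved in Section \ref{sec-o}. It contains \cite[Theorem 4]{AB2} and \cite[Theorem 1]{B24}, and it is stronger than the latter even for convex Hamiltonians. Indeed, \cite{B24} treats the set $\Upsilon$ of matrices with a multiple eigenvalue or a root of unity as an eigenvalue, and leaves open the case of other sets.

Hypothesis \ref{h-2} holds for $H=(|p|^2-1)/2$ when $|p|$ is the dual seminorm of a smooth sub-Riemannian metric $g$ on a bracket generating distribution. For $u<1/2$, the zero level of $H+u$ is the unit level of the metric $(1-2u)g$. On a compact manifold, all periodic orbits of the normal geodesic flow are therefore non-degenerate for a generic conformal factor. In contrast with \cite{AZ}, the corank is arbitrary and the orbits are not assumed strictly normal.

One might hope that it is enough for $\Sigma_H$ to be nowhere dense. This is false.

\begin{theorem}\label{thm-ex}
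There exist Hamiltonians of each of the following kinds such that $H+u$ has a degenerate periodic orbit of zero energy for \emph{every} potential $u$.
\begin{itemize}
\item[(a)] $H$ is real analytic, $\Sigma_H$ is a submanifold of codimension two, and the bracket condition holds outside one closed curve.
\item[(b)] $M=\Tm^3$, $\Sigma_H$ is nowhere dense in each fiber, and the bracket condition holds everywhere.
\end{itemize}
\end{theorem}

By (a), neither the transversality in Hypothesis \ref{h-1} nor the bracket condition in Hypothesis \ref{h-2} can be dropped. By (b), the submanifolds of Hypothesis \ref{h-1} cannot be replaced by nowhere dense subsets of the fibers, and analyticity cannot be removed from Hypothesis \ref{h-2}. We do not claim that the hypotheses are necessary for an individual Hamiltonian, which may well have no periodic orbit.

The proof of non-degeneracy does not classify the overlaps of the projected orbit. It uses a form of Sard's theorem valid for arbitrary subsets, and the fact that a non-negative potential acts with the same sign at each passage. Related uses of Sard's theorem on singular sets, and of second order perturbations of multiple covers, are found in Wendl's work \cite{W}. To avoid $\Upsilon$, we show that overlaps which survive all perturbations impose a structure on the return map. This principle comes from \cite{B24}. We implement it with the uniqueness argument for minimal realizations of linear systems \cite{K}, and with a reduction to $SL_2$ as in Borel's study of word maps \cite{Bo}. Section \ref{sec-o} develops the argument with many times of \cite[Section 5]{AB2}, and is close in spirit to the results of Sontag and Coron \cite{S,C} on generic controls. The proofs below do not rely on these works.

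\medskip
\textit{Notations.}
The space $C^\infty(M)$ carries its usual separable Fr\'echet topology. Functions on $M$ are also viewed as functions on $T^*M$. The symplectic form is $\omega$, with $\omega(X_G,\cdot)=dG$. The local flow of $H+u$ is $\varphi(t,x,u)$, and $\partial_u$ denotes a directional derivative. We write $\mS(d)$ for the space of symmetric $d\times d$ matrices, and $\Tm=\Rm/\Zm$. A potential $v$ is \emph{admissible} for $\theta$ if $v$ and $dv$ vanish along $Q$. In that case $\theta$ remains an orbit, with the same energy, when $v$ is added.

\section{The linearized system above an arc}\label{sec-arc}

Let $\theta=(Q,P)$ be a $T$-periodic orbit of $G=H+u$, and let $J$ be an open interval on which $Q'\neq0$. We first find a place where the projected orbit looks like a single arc.

\begin{lemma}\label{lem-arc}
There is a chart $(s,y):U\to\,]-1,2[\,\times\{|y|<1\}$ of $M$ such that $Q(\Rm)\cap U=\{y=0\}$, and such that $Q^{-1}(U)\subset\Rm/T\Zm$ is the union of finitely many disjoint intervals $J_1\subset J,J_2,\dots,J_m$, each of which is mapped diffeomorphically onto $]-1,2[$ by $s\circ Q$.
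\end{lemma}

\begin{proof}
Shrink $J$ so that $\Gamma=Q(J)$ is an embedded arc, parametrized by a smooth function $s$ on $M$. Sard's theorem for $s\circ Q$ gives a point of $\Gamma$ at all of whose preimages $Q'\neq0$. These preimages are finite in number. So the point has a neighborhood $U_0$ whose preimage is contained in the interiors of finitely many disjoint compact intervals $K_i$, on each of which $Q$ is an embedding.

The sets $\Gamma\cap Q(K_i)$ are closed in $\Gamma$, so we can pick $q\in\Gamma\cap U_0$ outside their boundaries in $\Gamma$. Each arc $Q(K_i)$ then either avoids a neighborhood of $q$ or coincides with $\Gamma$ near $q$. A small tubular neighborhood of a small piece of $\Gamma$ around $q$ is the required chart.
\end{proof}

We call the intervals $J_j$ the \emph{passes}, and number them in the order in which they are visited. We orient $s$ so that it increases on $J_1$, and take the origin of time in $J_1$, at $s=-1/2$. Let $t_j(s)\in\,]0,T[$ be the time at which the $j$-th pass is above $s\in[0,1]$. Set $k_j=dt_j/ds$, and let $\epsilon_j$ be the sign of $k_j$.

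Let $\Phi_t=\partial_x\varphi(t,\theta(0),u)$. A vector field $\zeta$ along $\theta$ solves the linearized equation \emph{with source} $Y$ if $(\Phi_t^{-1}\zeta)'=\Phi_t^{-1}Y$. For a Jacobi field $\xi$, we then have
\begin{equation}\label{eq-green}
\frac{d}{dt}\,\omega(\xi,\zeta)=\omega(\xi,Y).
\end{equation}
The space $W=\ker dG(\theta(0))/\Rm\theta'(0)$ is symplectic of dimension $2d$, and $\Phi_T$ induces on it the restricted linearized return map $L$. Define $c_j(s):W\to\Rm^d$ and $c_j^*(s):\Rm^d\to W$ by
$$
c_j(s)z=dy(\Phi_{t_j(s)}z),\qquad \omega(c_j^*(s)f,z)=f\cdot c_j(s)z .
$$
The map $c_j(s)$ is well defined because $dy(Q')=0$. It is onto because $\partial_pH\neq0$, so $c_j^*(s)$ is injective. If $\theta$ is controllable on $J$, then for every interval $I\subset[0,1]$ with non-empty interior,
\begin{equation}\label{eq-obs}
\bigcap_{s\in I}\ker c_1(s)=0,\qquad\text{equivalently}\qquad \sum_{s\in I}\operatorname{im}c_1^*(s)=W .
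\end{equation}

Fix a cutoff function $\varrho(y)\geq0$ with compact support in the unit ball, equal to $1$ near $0$. We will use two kinds of potentials.

The first is $v=\varrho(y)f(s)\cdot y$, with $f\in C_c^\infty(]0,1[,\Rm^d)$. It vanishes on $Q$, and $X_v\in\ker dG$ along $\theta$. Let $\zeta\in\ker dG$ solve the linearized equation with source $X_v$. Then the class $z$ of $\Phi_t^{-1}\zeta$ in $W$ is constant outside the passes, and on the $j$-th pass
\begin{equation}\label{eq-f}
\frac{dz}{ds}=k_jc_j^*f,\qquad dy(\zeta)=c_jz .
\end{equation}

The second is $v_B=\frac12\varrho(y)\,y\cdot B(s)y$, with $B\in C_c^\infty(]0,1[,\mS(d))$. It is admissible. The Jacobi fields $\zeta$ of $G+v_B$ solve \eqref{eq-f} with $f=B\,dy(\zeta)$, that is,
\begin{equation}\label{eq-B}
\frac{dz}{ds}=k_jc_j^*Bc_jz .
\end{equation}
Let $A_j(B)\in Sp(W)$ be the resolvent of \eqref{eq-B} from $s=0$ to $s=1$. The restricted linearized return map of $G+v_B$ is
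\begin{equation}\label{eq-LB}
L(B)=L\,A_m(B)^{\epsilon_m}\cdots A_1(B)^{\epsilon_1}.
\end{equation}

\section{Perturbing the linearized maps}\label{sec-pert}

A non-degenerate periodic orbit of $H+u$ of zero energy can be continued to an orbit of zero energy for all nearby potentials. In a chart given by Lemma \ref{lem-arc}, the passes of the continued orbit project to graphs $y=y_j(s)$, $s\in[0,1]$. We say that $\theta$ has \emph{persistent overlaps} if, for every such chart, $y_1=\dots=y_m$ for all potentials close enough to $u$.

\begin{proposition}\label{prop-pert}
Let $\theta$ be a controllable and non-degenerate periodic orbit of $H+u$, of zero energy, with persistent overlaps. There are arbitrarily small admissible potentials $v$ such that $L(\theta,H+u+v)\notin\Upsilon$.
\end{proposition}

We use the notation of Section \ref{sec-arc}, with $T$ the minimal period and $J$ an interval of controllability, and we set $A(B)=A_1(B)$. A linear map $C$ of $W$ \emph{has factor} $\kappa$ if $C^*\omega=\kappa\omega$. The proposition follows from three lemmas.

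\begin{lemma}\label{lem-str}
After replacing $]0,1[$ by a subinterval, we have $L(B)=w(A(B))$ for all $B$, where the map $w:Sp(W)\to Sp(W)$ has one of the following forms.
\begin{itemize}
\item[(I)] $w(A)=(CA)^m$, with $C\in Sp(W)$.
\item[(II)] $m$ is even and $w(A)=C_mA^{-1}C_{m-1}A\cdots C_2A^{-1}C_1A$. Here $C_j$ has factor $-\gamma_j<0$, with $\prod\gamma_j=1$. The maps $C_j$ with $j$ odd fix pointwise a common Lagrangian subspace $F_+$, and those with $j$ even fix pointwise a common Lagrangian subspace $F_-$.
\end{itemize}
\end{lemma}

Let $\chi:Sp(W)\to\Rm^d$ give the coefficients of degrees $d,\dots,2d-1$ of the characteristic polynomial. They determine this polynomial, since it is reciprocal.

\begin{lemma}\label{lem-word}
In both cases, $\chi\circ w$ is a submersion at some point.
\end{lemma}

\begin{lemma}\label{lem-acc}
There is a finite dimensional space $E\subset C^\infty_c(]0,1[,\mS(d))$ such that $E\ni B\mapsto A(B)\in Sp(W)$ is a submersion at some point.
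\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop-pert}]
The map $\chi\circ w$ is analytic on the connected manifold $Sp(W)$, so it is a submersion on a dense open set. By Lemma \ref{lem-acc}, the map $E\ni B\mapsto\chi(L(B))$ is a submersion at some point. This map is also analytic, hence it is a submersion on a dense open subset of $E$. We can therefore find an arbitrarily small $B_0\in E$ at which it is a submersion and such that $L(B_0)$ has simple eigenvalues.

The centralizer of $L(B_0)$ has dimension $d$. So its conjugacy class has codimension $d$, and $\chi$ is constant on this class. It follows that $(g,B)\mapsto gL(B)g^{-1}$ is a submersion from $Sp(W)\times E$ to $Sp(W)$ at $(I,B_0)$. Since $\Upsilon$ is conjugacy invariant and has empty interior, there are points $B$ arbitrarily close to $B_0$ with $L(B)\notin\Upsilon$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-str}]
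As $L-I$ is invertible, for each $f$ the system \eqref{eq-f} has a unique solution such that $Lz|_{t=T}=z|_{t=0}$. We call it the periodic solution, and write $z_j(s)$ for its value on the $j$-th pass. It is obtained by differentiating at $r=0$ the continuation of $\theta$ for the potential $u+r\varrho f\cdot y$. Since the overlaps are persistent,
\begin{equation}\label{eq-same}
c_1z_1=c_2z_2=\dots=c_mz_m\quad\text{on }[0,1].
\end{equation}

\emph{Step 1: all passes carry the same system.}
For an open interval $I\subset\,]0,1[$, let $R(I)\subset W^m$ be the span of the vectors $(k_j(s)c_j^*(s)f)_j$, $s\in I$, $f\in\Rm^d$. This is also the set of values of
$$\Gamma(f)=\Big(\int k_jc_j^*f\,ds\Big)_j,\qquad f\in C_c^\infty(I,\Rm^d).$$
Replace $]0,1[$ by an interval for which $\dim R(I)$ is minimal, and rescale $s$. Then $R(I)$ is the same space $R$ for all $I$.

Let $a=(a_1,\dots,a_m)\in R$ and $s\in\,]0,1[$. Choose $f_1$ supported in $]0,s[$ and $f_2$ supported in $]s,1[$ such that $\Gamma(f_1)=a=-\Gamma(f_2)$. For $f=f_1+f_2$, the system \eqref{eq-f} has a solution which vanishes at both ends of every pass. This must be the periodic solution, and it satisfies $z_j(s)=a_j$. By \eqref{eq-same},
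$$c_j(s)a_j=c_1(s)a_1\qquad\text{for all }a\in R,\ s\in\,]0,1[ .$$
By \eqref{eq-obs}, $a_j=0$ implies $a_1=0$, and $a_1$ takes all values in $W$. Thus $a_j\mapsto a_1$ is a well defined linear map from a subspace of $W$ onto $W$, hence an isomorphism of $W$. Its inverse $P_j$ satisfies $P_1=I$ and
\begin{equation}\label{eq-P}
c_jP_j=c_1,\qquad k_jc_j^*=k_1P_jc_1^* .
\end{equation}
In particular $A_j(B)=P_jA(B)P_j^{-1}$.

Define $D_j$ by $\omega(P_ja,P_jz)=\omega(D_ja,z)$. Then \eqref{eq-P} gives $D_jc_1^*(s)=(k_j/k_1)(s)\,c_1^*(s)$. The continuous function $k_j/k_1$ takes its values among the eigenvalues of $D_j$, so it is a constant $\kappa_j$, of sign $\epsilon_j$. By \eqref{eq-obs}, $D_j=\kappa_jI$, which means that $P_j$ has factor $\kappa_j$.

Set $C_j=P_{j+1}^{-1}P_j$ for $j<m$, and $C_m=LP_m$. With indices taken modulo $m$, the factor of $C_j$ has the sign of $\epsilon_j\epsilon_{j+1}$, and the product of these factors is $1$. Formula \eqref{eq-LB} becomes
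$$L(B)=C_mA(B)^{\epsilon_m}\cdots C_1A(B)^{\epsilon_1}.$$

\emph{Step 2: the maps $C_j$.}
Consider the periodic solution for an arbitrary $f$. By \eqref{eq-P}, the curves $P_j^{-1}z_j$ all have the derivative $k_1c_1^*f$. By \eqref{eq-same} and \eqref{eq-obs}, they are equal. Let $a$ and $b$ be their common values at $s=0$ and $s=1$. As $f$ varies, the pairs $(a,b)$ form a subspace $\Lambda\subset W\times W$. The difference $b-a=\int k_1c_1^*f$ takes all values in $W$, so $\dim\Lambda\geq2d$.

The map $C_j$ sends the state in which the orbit leaves the $j$-th pass to the state in which it enters the next one. So every $(a,b)\in\Lambda$ satisfies
$$C_jb=a,\qquad C_ja=b,\qquad C_jb=b,\qquad\text{or}\qquad C_ja=a,$$
according as $(\epsilon_j,\epsilon_{j+1})$ is $(+,+)$, $(-,-)$, $(+,-)$ or $(-,+)$.

Suppose that $\epsilon_j=\epsilon_{j+1}$ for some $j$. Then $\Lambda$ is contained in the graph of an isomorphism, hence equal to it, and both $a$ and $b$ take all values in $W$. A change of sign would now give a map $C_i=I$ with a negative factor, which is absurd. So all signs are positive, and all the $C_j$ are equal to the same map $C$. Its factor is positive and has $m$-th power $1$. This is case (I).

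Otherwise the signs alternate. Let $F_+$ be the space of vectors fixed by all $C_j$ with $j$ odd, and $F_-$ the space of vectors fixed by all $C_j$ with $j$ even. These spaces are isotropic, because the factors are negative. Since $\Lambda\subset F_-\times F_+$, they are Lagrangian. This is case (II).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-word}]
Identify $W$ with $\Rm^d\times\Rm^d$. In case (I), the image of $w$ contains all positive diagonal symplectic matrices. So the image of $\chi\circ w$ has interior points, and we conclude by Sard's theorem.

In case (II), choose $g_\pm\in Sp(W)$ sending $\Rm^d\times0$ to $F_\pm$, and let $\Delta_r=\operatorname{diag}(rI,r^{-1}I)$. Taking the sign $+$ for $j$ odd and $-$ for $j$ even, the properties of $C_j$ give
$$
(g_\pm\Delta_r)^{-1}C_j(g_\pm\Delta_r)=\begin{bmatrix}I&r^{-2}S_j\\0&-\gamma_jI\end{bmatrix}
$$
for some matrices $S_j$. Let $w_r$ be the word (II) formed with these matrices in place of the $C_j$. Then $w(g_+\Delta_rA\Delta_r^{-1}g_-^{-1})$ is conjugate to $w_r(A)$. As $r\to\infty$, $w_r$ converges locally in $C^1$ to the word $w_\infty$ formed with $R_j=\operatorname{diag}(I,-\gamma_jI)$. By Sard's theorem, it is enough to show that the image of $\chi\circ w_\infty$ has interior points.

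Restrict $w_\infty$ to the subgroup $SL_2(\Rm)^d$, on which it acts factor by factor. On one factor, take
$$A=\begin{bmatrix}\cosh\tau&\sinh\tau\\ \sinh\tau&\cosh\tau\end{bmatrix}.
\quad\text{Then}\quad
e^{-2\tau}A^{-1}R_jA\longrightarrow-\frac{1+\gamma_j}4\begin{bmatrix}-1\\1\end{bmatrix}\begin{bmatrix}1&1\end{bmatrix}$$
as $\tau\to\infty$. Since $[1\ \ 1]\,R_j\,[-1\ \ 1]^T=-(1+\gamma_j)$, we get
$$e^{-m\tau}\operatorname{tr}w_\infty(A)\longrightarrow2^{-m}\prod_j(1+\gamma_j)>0 .$$
So the trace is not constant, and its values fill an interval. The characteristic polynomials of the matrices $w_\infty(A)$ thus include all products $\prod_{i=1}^d(\lambda^2-\sigma_i\lambda+1)$ with the $\sigma_i$ in this interval. Their coefficients fill a set with interior points in $\Rm^d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-acc}]
For $a\in W$, define $N_a\in\mathfrak{sp}(W)$ by $N_az=\omega(a,z)a$. These maps span $\mathfrak{sp}(W)$. We first claim that, for each open interval $I\subset\,]0,1[$, the Lie algebra $\mathfrak g$ generated by the $N_a$ with $a\in\operatorname{im}c_1^*(s)$, $s\in I$, is $\mathfrak{sp}(W)$.

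The set $\Delta=\{a:N_a\in\mathfrak g\}$ is closed and invariant under scalar multiplication. If $a,b\in\Delta$, conjugating $N_b$ by $\exp(rN_a)$ shows that $b+r\omega(a,b)a\in\Delta$. So $\Delta$ contains the plane spanned by $a$ and $b$ whenever $\omega(a,b)\neq0$. Let $V\neq0$ be a maximal linear subspace contained in $\Delta$. If $b\in\Delta$ is not in the symplectic orthogonal $V^\omega$, then $\omega(a,b)\neq0$ for a dense set of $a\in V$. This gives $V+\Rm b\subset\Delta$, hence $b\in V$. Thus $\Delta\subset V\cup V^\omega$, and each space $\operatorname{im}c_1^*(s)$, $s\in I$, lies in $V$ or in $V^\omega$. Both alternatives are closed in $s$, so one of them holds on a subinterval. By \eqref{eq-obs}, $V=W$ or $V^\omega=W$. The second is impossible, and the claim follows.

We now use the classical accessibility argument of control theory \cite{Kr}. Consider all maps
$$\Psi(r_1,\dots,r_k)=\exp(r_kN_{a_k})\cdots\exp(r_1N_{a_1}),$$
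where $a_i=c_1^*(s_i)f_i$ and $0<s_1<\dots<s_k<1$. Choose such a map and a point at which the rank is the largest possible. A neighborhood of this point is mapped onto a submanifold $Y$ whose dimension is this rank. For $s>s_k$ and $a\in\operatorname{im}c_1^*(s)$, the vector field $A\mapsto N_aA$ is tangent to $Y$, since otherwise one more factor would increase the rank. The brackets of these fields are tangent to $Y$ as well. By the claim, $Y$ is open, so $\Psi$ is a submersion at the chosen point.

Finally let $B_i=\delta_if_if_i^T/k_1$, where $\delta_i$ is a smooth approximation of the Dirac mass at $s_i$. Then $k_1c_1^*B_ic_1=\delta_iN_{c_1^*f_i}$. So $r\mapsto A(\sum r_iB_i)$ is $C^1$ close to $\Psi$ on a given compact set, and we take for $E$ the span of the $B_i$.
\end{proof}

\section{Parametric transversality}\label{sec-pt}

We prove Theorem \ref{thm-c}. Let $\mX$ be a second countable manifold of finite dimension. A function $f(x,u)$ on an open subset of $\mX\times C^\infty(M)$ will be called \emph{smooth} if it is $C^\infty$ when $u$ is restricted to any finite dimensional affine subspace, and if $f$, $\partial_xf$ and $\partial_uf\cdot v$ (for each fixed $v$) are continuous. The flow, its derivatives, and all the functions built from them below are smooth in this sense. In the next lemma, no regularity is required of $\mZ$.

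\begin{lemma}\label{lem-sard}
Let $\mZ$ be any subset of $\mX\times C^\infty(M)$. For generic $u$, the following holds at each point $z=(x,u)\in\mZ$. For each $v\in C^\infty(M)$ there exists $\xi\in T_x\mX$ such that
$$\partial_xf(z)\cdot\xi+\partial_uf(z)\cdot v=0$$
for all smooth functions $f$ which vanish on $\mZ$ near $z$.
\end{lemma}

We call such a vector $\xi$ a \emph{lift} of $v$.

\begin{proof}
Let $I_z$ be the space of germs at $z$ of smooth functions vanishing on $\mZ$, and let $r(z)$ be the dimension of $\{\partial_xf(z):f\in I_z\}$. Call $z$ bad if some $f\in I_z$ satisfies $\partial_xf(z)=0$ and $\partial_uf(z)\neq0$. If $z$ is not bad, then $\partial_xf(z)\mapsto-\partial_uf(z)\cdot v$ is a well defined linear form on a subspace of $T_x^*\mX$, and any $\xi$ representing it is a lift. It remains to show that the set $\mZ_r$ of bad points with $r(z)=r$ has a meagre projection. Our spaces being separable and metrizable, this is a local question.

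Let $z_0\in\mZ_r$. Choose $f_1,\dots,f_r\in I_{z_0}$ whose differentials $\partial_xf_i(z_0)$ are independent. Choose $f_0\in I_{z_0}$ and $v$ such that $\partial_xf_0(z_0)=0$ and $\partial_uf_0(z_0)\cdot v\neq0$. Set $F=(f_0,\dots,f_r)$. There is an open neighborhood $\mO$ of $z_0$ such that $F=0$ on $\mZ\cap\mO$, and such that $[\partial_xF,\partial_uF\cdot v]$ has rank $r+1$ on $\mO$. By the definition of $r(z)$, the set $\mZ_r\cap\mO$ is contained in
$$\mathcal C=\{z\in\mO:F(z)=0,\ \operatorname{rank}\partial_xF(z)\leq r\}.$$
This set is locally closed and $\mX$ is $\sigma$-compact, so the projection of $\mathcal C$ to $C^\infty(M)$ is an $F_\sigma$.

For each $u$, the equation $F(x,u+\sigma v)=0$ defines a submanifold of $\mX\times\Rm$. Its points which correspond to points of $\mathcal C$ are critical for the function $\sigma$. By Sard's theorem, the projection of $\mathcal C$ meets each line $u+\Rm v$ in a null set. It therefore has empty interior.
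\end{proof}

\begin{proposition}\label{prop-fiber}
For generic $u$, no fixed point or periodic orbit of $H+u$ of zero energy is contained in a fiber. In particular the zero energy level is regular.
\end{proposition}

\begin{proof}
Let $\mZ$ be the set of pairs $(x,u)$ such that $x$ lies on such an orbit. Suppose that $u$ satisfies the conclusion of Lemma \ref{lem-sard} and that $(x,u)\in\mZ$. In coordinates, the functions $(H+u)(x)$ and $q(\varphi(t,x,u))-q(x)$ vanish on $\mZ$. Let $\xi$ be a lift of the constant potential $v=1$, which does not affect the flow. Then $\xi(t)=\partial_x\varphi(t,x,u)\xi$ has a constant horizontal component $e$, and $d(H+u)(\xi(t))=-1$. Since $Q'=0$, this reads $P'(t)\cdot e=1$, which is impossible for a periodic $P$.
\end{proof}

\begin{proposition}\label{prop-nd}
For generic $u$, all controllable periodic orbits of $H+u$ of zero energy are non-degenerate, as are their iterates.
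\end{proposition}

\begin{proof}
There is a countable family of hypersurfaces of $T^*M$, each an open piece of a coordinate hyperplane, such that every non-constant orbit crosses one of them transversally. Fix one of them, $S$. Let $\mZ_1$ be the set of $(x,T,u)\in S\times\,]0,\infty[\,\times C^\infty(M)$ such that, with $G=H+u$,
\begin{equation}\label{eq-per}
G(x)=0,\qquad \varphi(T,x,u)=x,
\end{equation}
and $X_G(x)$ is transverse to $S$. The period $T$ need not be minimal. Let $K=K(x,T,u)$ be the space of pairs $(\xi,\tau)\in T_xS\times\Rm$ such that
\begin{equation}\label{eq-K}
dG(x)\xi=0,\qquad \partial_x\varphi(T,x,u)\xi+\tau X_G(x)=\xi .
\end{equation}
We must show that $K=0$ when $u$ is generic and the orbit $\theta$ of $x$ is controllable. We write $\xi(t)=\partial_x\varphi(t,x,u)\xi$.

Let $(\xi,\tau)\in K$, and let $\zeta$ solve the linearized equation with source $Y$, with $\zeta(T)-\zeta(0)\in\Rm X_G(x)$. Integrating \eqref{eq-green} gives
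\begin{equation}\label{eq-G2}
\int_0^T\omega(\xi,Y)\,dt=-\tau\,dG(\zeta(0)).
\end{equation}

\emph{Step 1.} Suppose that $u$ satisfies the conclusion of Lemma \ref{lem-sard} for $\mZ_1$. Lift any potential $v$ and differentiate \eqref{eq-per}. We obtain a field $\zeta$ as above, with source $X_v$ and with $dG(\zeta(0))=-v(x)$. By \eqref{eq-G2},
\begin{equation}\label{eq-mu}
\mu_v(x,T,u,\xi,\tau):=\int_0^Tdv(\xi(t))\,dt+\tau v(x)=0
\end{equation}
for all $(\xi,\tau)\in K$ and all $v\in C^\infty(M)$.

\emph{Step 2.} Let $\mZ_2$ be the set of points $(x,T,(\xi_i,\tau_i)_{1\leq i\leq2d},u)$ such that $(x,T,u)\in\mZ_1$, and such that each $(\xi_i,\tau_i)$ satisfies \eqref{eq-K}, and \eqref{eq-mu} for all $v$. Suppose that $u$ also satisfies the conclusion of Lemma \ref{lem-sard} for $\mZ_2$, and that $\theta$ is controllable on $J$. Choose pairs $(\xi_i,\tau_i)$ which span $K$. By Step 1, they define a point of $\mZ_2$.

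In the chart of Lemma \ref{lem-arc}, let $v=\varrho(y)\beta(s)|y|^2$, where $\beta\geq0$ is a non-zero bump function supported in $]0,1[$. This potential is admissible, and $d^2v\geq0$ along the whole orbit. The bilinear form
$$\mathcal Q\big((\xi,\tau),(\tilde\xi,\tilde\tau)\big)=\int_0^Td^2v(\xi(t),\tilde\xi(t))\,dt$$
is positive definite on $K$. Indeed, if it vanishes on $(\xi,\tau)$, then $\xi$ is hidden on a subinterval of $J$. So $\xi$ is a multiple of $X_G(x)$, and it is zero because it is tangent to $S$. Then $\tau=0$ as well.

Let $(\xi_0,\tau_0,(\dot\xi_i,\dot\tau_i)_i)$ be a lift of $v$ for $\mZ_2$, where $\xi_0$ and $\tau_0$ are the variations of $x$ and $T$. Since $v$ is admissible, $\partial_u\varphi(t,x,u)\cdot v=0$. Differentiating \eqref{eq-per} therefore gives $(\xi_0,\tau_0)\in K$.

Next we differentiate the functions $\mu_v(x,T,u,\xi_i,\tau_i)$ along the lift, keeping the test function $v$ fixed. As $v$ and $dv$ vanish along $\theta$, only the Hessian of $v$ contributes, and we get
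$$\mathcal Q\big((\xi_0,\tau_0),(\xi_i,\tau_i)\big)=0\qquad\text{for all }i.$$
Hence $(\xi_0,\tau_0)=0$: the lift moves neither the orbit nor its period.

Finally we differentiate the equations \eqref{eq-K} for $(\xi_i,\tau_i)$. Let $\zeta(t)$ be the derivative at $r=0$ of $\partial_x\varphi(t,x,u+rv)(\xi_i+r\dot\xi_i)$. It solves the linearized equation with the source $Y$ given by $\omega(Y,\cdot)=d^2v(\xi_i(t),\cdot)$. Moreover $dG(\zeta(0))=0$ and $\zeta(T)+\dot\tau_iX_G(x)=\zeta(0)$. Now \eqref{eq-G2} shows that $\mathcal Q$ vanishes on $(\xi_i,\tau_i)$. This holds for every $i$, so $K=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-c}]
By Propositions \ref{prop-fiber} and \ref{prop-nd}, it remains to prove that, generically, a controllable and non-degenerate orbit of zero energy has its return map outside $\Upsilon$.

Near a point where $K=0$, the implicit function theorem shows that $\mZ_1$ is the graph of a continuous map $\mU\ni u\mapsto(x(u),T(u))$, where $\mU$ is open in $C^\infty(M)$. Countably many such branches cover all these points, so we consider one of them. Let $Q_u(t)$ be the projection of $\varphi(t,x(u),u)$. After shrinking $\mU$, let $L_u\in Sp(2d)$ be the restricted linearized map over the time $T(u)$, written in a basis which depends continuously on $u$. Write $\Upsilon$ as a union of closed sets $\Upsilon_k$. The sets
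$$\{u:L_u\in\Upsilon_k\},\qquad\{u:Q_u(I)\subset Q_u(I')\},$$
where $I,I'$ are compact intervals with rational endpoints, form a countable family of closed subsets of $\mU$. Their boundaries are nowhere dense. So a generic $u\in\mU$ is interior to each of them that contains it.

For such a $u$, the orbit $\theta$ of $x(u)$ has persistent overlaps. To see this, take a chart as in Lemma \ref{lem-arc}. Choose $I$ in the $j$-th pass such that $s(Q_u(I))$ is a neighborhood of $[0,1]$, and $I'$ in the first pass such that $Q_u(I)\subset Q_u(I')$. This inclusion persists near $u$, and it implies $y_j=y_1$.

Suppose now that $\theta$ is controllable, that $T(u)$ is its minimal period, and that $L_u\in\Upsilon$. Then $L_{u+v}\in\Upsilon$ for all small $v$. If $v$ is admissible, the orbit of the branch at $u+v$ is $\theta$ itself. This contradicts Proposition \ref{prop-pert}.
\end{proof}

\section{Orbits inside a submanifold}\label{sec-o}

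We prove Theorems \ref{thm-o} and \ref{thm-main}. We work above a chart of $M$, in the region where $H_p:=\partial_pH\neq0$.

A hidden Jacobi field can be written in a unique way as $\xi=a(t)\theta'+(0,\lambda(t))$. Conversely, a field of this form is a Jacobi field if and only if
\begin{equation}\label{eq-hid}
\lambda\cdot H_p=0,\qquad H_{pp}\lambda=a'H_p,\qquad\lambda'=-\partial_q(\lambda\cdot H_p)-a'P' .
\end{equation}
It is a constant multiple of $\theta'$ exactly when $\lambda\equiv0$. On the space of points $z=(q,p,\lambda)$, define
$$g=\lambda\cdot H_p,\qquad b=\frac{H_p\cdot H_{pp}\lambda}{|H_p|^2},$$
and the vector fields
$$V_0=(H_p,\,0,\,-\partial_qg),\qquad V_i=(0,\,e_i,\,-be_i),\quad1\leq i\leq n .$$
We have $V_ig=(H_{pp}\lambda-bH_p)_i$ for $i\geq1$. So \eqref{eq-hid} says that $a'=b$, that $z(t)=(\theta(t),\lambda(t))$ solves
\begin{equation}\label{eq-ext}
z'=V_0-\sum_{i=1}^n\partial_{q_i}(H+u)\,V_i ,
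\end{equation}
and that $g,V_1g,\dots,V_ng$ vanish along $z(t)$. The equation for $\lambda$ is linear, so $\lambda$ is either identically zero or nowhere zero.

For a finite sequence $I=(i_1,\dots,i_k)$ in $\{0,\dots,n\}$, possibly empty, write $V_I=V_{i_1}\cdots V_{i_k}$. All the functions $V_Ig$ are linear in $\lambda$.

\begin{definition}
The set $\Omega_H$ consists of the points $x$ with $H_p(x)\neq0$ such that, in some chart, the linear forms $\lambda\mapsto V_Ig(x,\lambda)$ have no common zero other than $\lambda=0$.
\end{definition}

This set is open, and countably many charts suffice to define it. If $g=V_1g=\dots=V_ng=0$, then $(\lambda,-b)$ is in the kernel of \eqref{eq-bord}. Hence $\Omega_H\supset T^*M-\Sigma_H$.

\begin{lemma}\label{lem-van}
Let $h$ be a smooth function on an open subset of $\{z:H_p\neq0\}$. For generic $u$, if $h$ vanishes along a solution of \eqref{eq-ext} on an open interval, then so do all the functions $V_Ih$. The same is true if $b$ is replaced by $0$ in the definition of the $V_i$.
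\end{lemma}

\begin{proof}
By induction on the length of $I$, it is enough to treat the functions $V_ih$. Let $\psi(t,z,u)$ be the flow of \eqref{eq-ext}. For rational $\varepsilon>0$, let $\mZ_\varepsilon$ be the set of $(z,u)$ such that $h(\psi(t,z,u))=0$ for all $t\in[0,\varepsilon]$. Assume that $u$ satisfies the conclusion of Lemma \ref{lem-sard} for all these sets. Along a solution on which $h=0$, the function
$$h_1(z,u)=V_0h-\sum_{i\geq1}\partial_{q_i}(H+u)\,V_ih$$
also vanishes. So it suffices to prove that $V_ih=0$ for $i\geq1$.

Suppose not. After a translation of time, there is a point $(z,u)\in\mZ_\varepsilon$ such that, on $[0,\varepsilon]$, the projected curve $Q$ is embedded and the vector $\nu(t)=(V_ih)_{i\geq1}$ does not vanish. Choose times $0<t_1<\dots<t_k<\varepsilon$ with $k>3n$. The functions $f_l(z,u)=h_1(\psi(t_l,z,u),u)$ vanish on $\mZ_\varepsilon$. Since $k>3n$, some non-trivial linear combination $f$ of them satisfies $\partial_zf=0$ at our point. By Lemma \ref{lem-sard}, $\partial_uf=0$ there.

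Let $l$ be the largest index which occurs in $f$. Take $v_\delta(q)=\delta\phi((q-Q(t_l))/\delta)$, where $\phi$ has compact support and $d\phi(0)\cdot\nu(t_l)\neq0$. For small $\delta$ we have $\partial_uf_{l'}\cdot v_\delta=0$ for all $l'<l$. The differential $dv_\delta$ is bounded, and $Q$ spends a time $O(\delta)$ in its support, so $\partial_u\psi(t_l,z,u)\cdot v_\delta=O(\delta)$. Therefore
$$\partial_uf_l\cdot v_\delta\longrightarrow-d\phi(0)\cdot\nu(t_l)\neq0\qquad\text{as }\delta\to0,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-o}]
By Lemma \ref{lem-van}, for generic $u$, all the $V_Ig$ vanish along any hidden Jacobi field. Near a time at which $\theta(t)\in\Omega_H$, this forces $\lambda=0$. So an orbit which meets $\Omega_H$ is controllable.

Conversely, let $u$ be any potential and suppose that $\theta$ avoids $\Omega_H$. Let $J$ be an interval on which $Q'\neq0$ and $Q$ stays in a chart. The span $F(t)$ of the forms $V_Ig(\theta(t),\cdot)$ has dimension less than $n$. On a subinterval where this dimension is maximal, $F(t)$ has a basis $\ell_1,\dots,\ell_r$ made of fixed functions $V_Ig$. Along a solution of \eqref{eq-ext} above $\theta$, the derivative of each $\ell_i$ is a combination of functions $V_Ig$. So $(\ell_1,\dots,\ell_r)$ solves a homogeneous linear differential equation. Starting from a non-zero $\lambda$ annihilated by $F(t_0)$, we obtain a solution along which all the $V_Ig$ vanish. It gives a hidden Jacobi field with $\lambda\neq0$, so $\theta$ is not controllable.
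\end{proof}

By Theorem \ref{thm-c}, generically each periodic orbit of zero energy has an interval on which $Q'\neq0$. Theorem \ref{thm-main} thus follows from the next statement.

\begin{proposition}
Assume Hypothesis \ref{h-1} or Hypothesis \ref{h-2}. For generic $u$, every orbit of $H+u$ which is not contained in a fiber is controllable.
\end{proposition}

\begin{proof}[Proof under Hypothesis \ref{h-1}]
The submanifolds $N$ are covered by countably many compact sets $N_k$, each lying in the zero set of a local function $h_k(q,p)$ such that $(\partial_ph_k,X_Hh_k)\neq0$ on $N_k$. Take $u$ generic for Theorem \ref{thm-o}, and for Lemma \ref{lem-van} applied to all the $h_k$.

Consider an orbit segment on which $Q'\neq0$. If it avoids $\Omega_H$, then by Baire's theorem a smaller segment lies in some $N_k$. Lemma \ref{lem-van}, applied to the solution with $\lambda=0$, gives $\partial_ph_k=0$ and $H_p\cdot\partial_qh_k=0$ along this segment. Then $X_Hh_k=0$ as well, a contradiction. So the orbit meets $\Omega_H$.
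\end{proof}

\begin{proof}[Proof under Hypothesis \ref{h-2}]
Take $u$ generic for both versions of Lemma \ref{lem-van}, applied to $g$ in the charts of a countable atlas. Suppose that some orbit has a hidden Jacobi field with $\lambda\neq0$. All the $V_Ig$ vanish along the corresponding curve $z(t)$.

\emph{Step 1: $b=0$ along $z(t)$.}
Let $(q,p_0,\lambda_0)$ be a point of this curve. With $q$ fixed, the vector field $V=\sum_{i\geq1}\lambda_iV_i$ is analytic. Consider its integral curve through $(p_0,\lambda_0)$. The functions $g$, $V_ig$ and $V_jV_ig$, $i,j\geq1$, are analytic along this integral curve and vanish to infinite order at its initial point. So they vanish along it. We compute
$$V_jV_ig=\lambda\cdot\partial_{p_i}\partial_{p_j}H_p-2bH_{p_ip_j}-(V_jb)H_{p_i}.$$
The first two terms are symmetric in $i$ and $j$, hence $(V_jb)H_{p_i}=(V_ib)H_{p_j}$. Multiplying by $\lambda_j$ and summing gives $(Vb)H_{p_i}=(V_ib)g=0$. So $b$ is constant along the integral curve, on which
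$$p'=\lambda,\qquad\lambda'=-b\lambda,\qquad(H_p)'=H_{pp}\lambda=bH_p .$$
If $b\neq0$, we solve these equations with the parameter $r=(1-e^{-bt})/b$ and find
$$(1-br)\,H_p(q,p_0+r\lambda_0)=H_p(q,p_0)$$
for small $r$. By analyticity this holds for all real $r$. Taking $r=1/b$ contradicts $H_p(q,p_0)\neq0$.

\emph{Step 2: $\lambda$ annihilates the brackets.}
By Step 1, $z(t)$ also solves the system in which $V_i=\partial_{p_i}$ for $i\geq1$. So all iterated derivatives of $g$ along $V_0$ and the $\partial_{p_i}$ vanish at each point $(q,p,\lambda)$ of the curve.

To a vector field $Y$ on the chart, depending on the parameter $p$, associate $V^Y=(Y,0,-\partial_q(\lambda\cdot Y))$. Then
$$V_0=V^{H_p},\qquad[\partial_{p_i},V^Y]=V^{\partial_{p_i}Y},\qquad V^Y(\lambda\cdot\tilde Y)=\lambda\cdot[Y,\tilde Y].$$
Write $Y_p=H_p(\cdot,p)$. These formulas show that $\lambda$ annihilates the values at $q$ of the fields $\partial_p^\beta Y_p$, for all multi-indices $\beta$, and of all their iterated brackets. In other words, the analytic functions
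$$(p^1,\dots,p^k)\longmapsto\lambda\cdot[Y_{p^1},[\dots,Y_{p^k}]](q)$$
have zero Taylor series at $(p,\dots,p)$. They vanish identically, and so do their derivatives.

For a one-form $\alpha$, Taylor's formula shows that $H_p(\cdot,\alpha(\cdot))$ agrees at $q$, to any prescribed order, with a finite combination of the fields $\partial_p^\beta Y_{\alpha(q)}$ with smooth coefficients. So $\lambda$ annihilates at $q$ all the fields $H_p(\cdot,\alpha(\cdot))$ and their brackets. Since $H(q,\cdot)$ is not constant, the bracket condition gives $\lambda=0$, a contradiction.
\end{proof}

\section{Two examples}\label{sec-ex}

We prove Theorem \ref{thm-ex}. In both examples $q=(s,y)$ and $p=(p_1,\eta)$, where $s\in\Tm$ and $y,\eta$ have two components.

\begin{proof}[Proof of (a)]
On $M=\Tm\times\Rm^2$, let
$$H=p_1+\pi(y_1\eta_2-y_2\eta_1)+\tfrac12|y|^2|\eta|^2 .$$
Then $\Sigma_H=\{y=0\}$, and the bracket condition holds wherever $y\neq0$. For every $u$, the set $\{y=0\}$ is invariant, and on it
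$$s'=1,\qquad\eta'=\pi(-\eta_2,\eta_1)-\partial_yu(s,0).$$
The section $\{s=0,\ H+u=0\}$ has coordinates $(y,\eta)$. The return map restricts to the plane $\{y=0\}$ as $\eta\mapsto e-\eta$, for some $e\in\Rm^2$ depending on $u$. Its square is the identity. So all points of this plane but one lie on degenerate orbits of minimal period $2$.
\end{proof}

\begin{proof}[Proof of (b)]
Choose open discs $D_j\subset\Rm^2$ with disjoint closures and dense union, with centers $\eta_j$ and radii $r_j\leq2^{-j}$. Let $\phi(\eta)=\exp(-1/(1-|\eta|^2))$ in the unit disc and $\phi=0$ outside. Set
$$h(\eta)=\sum_j\varepsilon_j\,\phi\big((\eta-\eta_j)/r_j\big),$$
where the $\varepsilon_j>0$ are so small that the series converges in every $C^k$ norm. Then $h$ vanishes to infinite order on $F=\Rm^2-\bigcup D_j$. In each disc, $\det d^2h$ is analytic and non-zero at the center.

On $M=\Tm\times\Tm^2$, let $H=p_1+h(\eta)$. The set $\Sigma_H=\{\det d^2h=0\}$ is nowhere dense in each fiber. The vectors $\partial_pH=(1,dh(\eta))$ span $\Rm^3$, so the bracket condition holds everywhere.

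Let $u$ be any potential, and let $y_0\in\Tm^2$ be a critical point of $\int_0^1u(s,\cdot)\,ds$. The curve $\gamma(t)=-\int_0^t\partial_yu(s,y_0)\,ds$ is $1$-periodic. The set of $\eta_0$ such that $\eta_0+\gamma$ meets $D_j$ is the $r_j$-neighborhood of a closed curve with the same length as $\gamma$. Its area is at most $Cr_j$, with $C$ independent of $j$. Since $\sum r_j<\infty$, there is an $\eta_0$ such that $\eta_0+\gamma$ stays in $F$. Then
$$s=t,\qquad y=y_0,\qquad p_1=-u(t,y_0),\qquad\eta=\eta_0+\gamma(t)$$
is a periodic orbit of $H+u$ of zero energy. Since $dh$ and $d^2h$ vanish on $F$, each constant vector in the $\eta$ direction is a periodic Jacobi field. The orbit is degenerate.
\end{proof}

\end{document}
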